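\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\veps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Cs}{\ensuremath{\mathcal{C}}}
\newcommand{\Ds}{\ensuremath{\mathcal{D}}}
\newcommand{\Gs}{\ensuremath{\mathcal{G}}}
\newcommand{\Js}{\ensuremath{\mathcal{J}}}
\newcommand{\pol}[1]{\ensuremath{\mathit{Pol}(#1)}}
\newcommand{\bpol}[1]{\ensuremath{\mathit{BPol}(#1)}}
\newcommand{\DS}{\ensuremath{\mathbf{DS}}}
\newcommand{\Jr}{\mathrel{\mathcal{J}}}
\newcommand{\Rr}{\mathrel{\mathcal{R}}}
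\newcommand{\Lr}{\mathrel{\mathcal{L}}}
\newcommand{\Jle}{\leq_{\mathcal{J}}}
\newcommand{\Rle}{\leq_{\mathcal{R}}}
\newcommand{\Lle}{\leq_{\mathcal{L}}}
\newcommand{\Jlt}{<_{\mathcal{J}}}
\newcommand{\Rlt}{<_{\mathcal{R}}}
\newcommand{\Llt}{<_{\mathcal{L}}}

\begin{document}

\title{Level one in concatenation hierarchies, beyond group bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Level one of the concatenation hierarchy of basis \Cs{} is the Boolean polynomial closure \bpol{\Cs}. Place and Zeitoun characterized it when \Cs{} is a class of group languages or the well-suited extension of such a class. They deduced that membership for \bpol{\Cs} then reduces to separation for \Cs, and asked whether this extends to all bases. We extend both the characterization and the reduction to every basis whose monoids have a bounded number of regular \Js-classes, and in particular to every basis whose monoids lie in \DS. We then answer their question negatively: there is a basis of star-free languages with decidable separation, and even decidable covering, whose level one has undecidable membership. Finally, we show that our reduction cannot be lifted from membership to separation, even within \DS.
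\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many natural classes of regular languages arise by applying an operator to a simpler class. One then hopes for a \emph{transfer theorem}, which turns an algorithm for the input class into an algorithm for the output class. The main problem to be solved for a class \Cs{} is \emph{membership}: does a given regular language belong to \Cs? Transfer theorems usually assume more about the input class, namely an algorithm for \emph{separation} (does some language of \Cs{} contain a first regular language and avoid a second one?) or for its extension to several languages, called \emph{covering}.

We consider the operators that generate \emph{concatenation hierarchies}. Given a \emph{basis} \Cs, the class \pol{\Cs} is made of the finite unions of products $L_0a_1L_1\cdots a_nL_n$, where the $a_i$ are letters and the $L_i$ belong to \Cs. Its Boolean closure \bpol{\Cs} is \emph{level one} of the hierarchy. For the first operator, there is a transfer theorem valid for all bases: \pol{\Cs}-membership reduces to \Cs-separation~\cite{PZgeneric}. Place and Zeitoun~\cite{PZlevelone} obtained an analogue for the second operator when the basis is a class \Gs{} of group languages or its well-suited extension $\Gs^+$. It rests on an equational characterization which generalizes the theorems of Simon~\cite{Simon} and Knast~\cite{Knast}. In their conclusion, they ask whether the result extends to arbitrary bases, and they expect that it does not.

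Several related results are known. Level one has decidable covering over \Gs{} and $\Gs^+$ when \Gs{} has decidable separation~\cite{PZgroup,PZptime}, and over every finite basis~\cite{PZdd2}. Place and Zeitoun later characterized \bpol{\Cs} for an arbitrary basis~\cite{PZdd3,PZlong}. The long version~\cite{PZlong} also extends the group case to so-called near-group languages. However, the general characterization involves a new decision problem for \Cs, whose status is left open there. When \Cs{} is itself of the form \bpol{\Ds}, they obtain a reduction to \Cs-covering. Recently, all levels of the dot-depth hierarchy were shown to be decidable~\cite{alllevels}. This concerns a particular basis, and does not address the transfer question.

In this paper, we enlarge the range of the transfer theorem of~\cite{PZlevelone} and we show where it stops. Call a basis \emph{\Js-bounded} if the number of regular \Js-classes in its monoids is bounded. This number is one for \Gs{} and two for $\Gs^+$. Every finite basis is \Js-bounded. So is every basis whose monoids lie in the variety \DS, which contains the groups, the commutative monoids, the completely regular monoids and the monoids of two-variable first-order logic. We prove three results.
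\begin{enumerate}
  \item For every \Js-bounded basis \Cs, the class \bpol{\Cs} is characterized by two equations whose verification only requires \Cs-separation (Theorem~\ref{thm:main}). Thus, \bpol{\Cs}-membership reduces to \Cs-separation.
  \item The hypothesis cannot be removed. There is a basis \Cs{} of star-free languages with decidable covering such that \bpol{\Cs}-membership is undecidable (Theorem~\ref{thm:undec}). For the same basis, \pol{\Cs}-separation is undecidable.
  \item The conclusion cannot be strengthened to separation. There is a basis \Cs{} with monoids in \DS{} and decidable covering such that \bpol{\Cs}-separation is undecidable (Theorem~\ref{thm:undecsep}).
\end{enumerate}
The second result answers the question of~\cite{PZlevelone}. It also shows that the reduction to covering of~\cite{PZdd3,PZlong} fails for general bases, and that the auxiliary problem introduced there can be undecidable when covering is decidable. The third one shows that the covering theorems for group bases and for finite bases have no common extension to \Js-bounded bases.

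The shapes of our two equations come from~\cite{Knast,PZlevelone,PZdd3}. What is new in the first result is the condition under which they are imposed, which makes them testable by separation. We give a direct and short proof that does not use the general characterization of~\cite{PZdd3}. It borrows the induction on contexts of~\cite{PZlevelone}, the induction on \Js-classes of~\cite{PZdd3}, and the idea of cutting words where Green's relations drop, used in~\cite{Klima,KL}.

\smallskip

Section~\ref{sec:prelims} fixes the terminology. Section~\ref{sec:bounded} deals with \Js-bounded bases. The two undecidability results are proved in Section~\ref{sec:limits}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Words, monoids and classes}

Let $A$ be a finite alphabet. We write $A^*$ for the set of words over $A$ and $\veps$ for the empty word. Monoids other than free ones are finite. Given a monoid $M$, we write $E(M)$ for its set of idempotents, and $\omega(M)$, or just $\omega$, for a positive integer such that $s^\omega\in E(M)$ for all $s\in M$. A morphism $\alpha:A^*\to(M,\leq)$ into an ordered monoid \emph{recognizes} the preimages of the upward closed subsets of $M$. When no order is given, the order is equality.

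We use Green's preorders: $s\Rle t$ if $s\in tM$, $s\Lle t$ if $s\in Mt$, and $s\Jle t$ if $s\in MtM$. The associated equivalences are $\mathcal R$, $\mathcal L$ and \Js, and the strict versions are $\Rlt$, $\Llt$ and $\Jlt$. A \Js-class is \emph{regular} if it contains an idempotent. We need two standard facts. First, $(st)^\omega\Jr(ts)^\omega$. Second, finite monoids are \emph{stable}: when $s\Jr t$, the relation $s\Rle t$ implies $s\Rr t$, and $s\Lle t$ implies $s\Lr t$.

A \emph{positive prevariety} is a class of regular languages over $A$ which contains $\emptyset$ and $A^*$ and is closed under union, intersection and the quotients $L\mapsto\{w\mid uwv\in L\}$. It is a \emph{prevariety} if it is also closed under complement. All bases are prevarieties.

A language $L_0$ is \emph{\Cs-separable} from $L_1$ if some $K\in\Cs$ satisfies $L_0\subseteq K$ and $K\cap L_1=\emptyset$. The \emph{\Cs-separation} problem asks whether this holds for two given regular languages. The \emph{\Cs-covering} problem takes regular languages $L_0,\dots,L_r$ and asks whether $L_0$ is included in a finite union of languages of \Cs, each of which is disjoint from one of $L_1,\dots,L_r$. Separation is the case $r=1$.

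\subsection{Polynomial closure and \Cs-morphisms}

If \Cs{} is a prevariety, then \pol{\Cs} is a positive prevariety and \bpol{\Cs} is a prevariety~\cite{Arfi,PZgeneric}. Let \Ds{} be a positive prevariety. A \emph{\Ds-morphism} is a surjective morphism onto a finite ordered monoid which recognizes only languages of \Ds. When \Ds{} is a prevariety, we take these monoids to be unordered. We say that $\gamma$ \emph{refines} $\delta$ if $\gamma(u)\leq\gamma(v)$ implies $\delta(u)\leq\delta(v)$.

The following facts are standard, see~\cite[Section~2]{PZlevelone}. A regular language is in \Ds{} if and only if its syntactic morphism is a \Ds-morphism. Finitely many languages of \Ds{} are recognized by a single \Ds-morphism. Hence, finitely many \Ds-morphisms are refined by a single one. It also follows that a language is in \bpol{\Cs} if and only if it is a union of sets $\gamma\inv(t)$ for some \pol{\Cs}-morphism $\gamma$.

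The next lemma restates for morphisms the concatenation principle of~\cite[Lemma~3.6]{PZdd2}.

\begin{lemma}\label{lem:split}
  Let \Cs{} be a prevariety, $\gamma$ a \pol{\Cs}-morphism and $\ell\in\nat$. There is a \pol{\Cs}-morphism $\delta$ with the following property. Suppose that $\delta(u)=\delta(v)$ and $u=u_0a_1u_1\cdots a_ku_k$, with $k\leq\ell$ and $a_1,\dots,a_k\in A$. Then there are factorizations $u=u'_0a_1u'_1\cdots a_ku'_k$ and $v=v'_0a_1v'_1\cdots a_kv'_k$ such that $\gamma(u_i)\leq\gamma(u'_i)=\gamma(v'_i)$ for all $i$.
\end{lemma}

\begin{proof}
  There are finitely many products $L_0a_1L_1\cdots a_kL_k$ with $k\leq\ell$ and all $L_i$ recognized by $\gamma$. They belong to \pol{\Cs}. Let $\delta$ recognize all of them, so that $u$ and $v$ belong to the same such products. Among the factorizations $u=u'_0a_1\cdots a_ku'_k$ with $\gamma(u_i)\leq\gamma(u'_i)$ for all $i$, choose one for which the tuple $(\gamma(u'_i))_i$ is maximal. Then $v=v'_0a_1\cdots a_kv'_k$ with $\gamma(u'_i)\leq\gamma(v'_i)$, and in turn $u=u''_0a_1\cdots a_ku''_k$ with $\gamma(v'_i)\leq\gamma(u''_i)$. By maximality, these last two families of inequalities are equalities.
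\end{proof}

\subsection{\Cs-pairs}

Let \Cs{} be a prevariety and $\alpha:A^*\to M$ a morphism. A pair $(s,t)\in M^2$ is a \emph{\Cs-pair} for $\alpha$ if $\alpha\inv(s)$ is not \Cs-separable from $\alpha\inv(t)$. An algorithm for \Cs-separation computes all \Cs-pairs. We use two known results.

\begin{lemma}[{\cite[Section~2.4]{PZlevelone}}]\label{lem:pairs}
  If $(s,t)$ is a \Cs-pair for $\alpha$ and $\eta$ is a \Cs-morphism, there are words $u,v$ with $\alpha(u)=s$, $\alpha(v)=t$ and $\eta(u)=\eta(v)$. Moreover, there is a \Cs-morphism $\eta$ such that $(\alpha(u),\alpha(v))$ is a \Cs-pair whenever $\eta(u)=\eta(v)$.
\end{lemma}

\begin{theorem}[\cite{PZgeneric}]\label{thm:pol}
  A surjective morphism $\gamma:A^*\to(T,\leq)$ is a \pol{\Cs}-morphism if and only if $s^{\omega+1}\leq s^\omega ts^\omega$ for every \Cs-pair $(s,t)$ for $\gamma$.
\end{theorem}

Together, they give the following insertion principle.

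\begin{corollary}\label{cor:insert}
  For every \pol{\Cs}-morphism $\gamma$, there is a \Cs-morphism $\eta$ such that $\gamma(u)\leq\gamma(uvu)$ whenever $\gamma(u)$ is idempotent and $\eta(u)=\eta(v)$. Every refinement of $\eta$ has the same property.
\end{corollary}

\section{\Js-bounded bases}\label{sec:bounded}

We now characterize \bpol{\Cs} for \Js-bounded bases. We begin with the definition and with the only consequence of it that we need.

\subsection{Preliminaries}

A prevariety \Cs{} is \emph{\Js-bounded} if there is a bound on the number of regular \Js-classes of $N$, valid for all \Cs-morphisms $\eta:A^*\to N$. A \Cs-morphism for which this number is largest is called a \emph{skeleton} of \Cs.

\begin{example}\label{ex:groups}
  Finite prevarieties are \Js-bounded. If \Gs{} is a prevariety of group languages, the \Gs-morphisms map onto groups, so the trivial morphism is a skeleton. The class $\Gs^+$ consists of the languages $L\cup\{\veps\}$ and $L\setminus\{\veps\}$ for $L\in\Gs$. Its monoids are quotients of groups with an identity adjoined, and the syntactic morphism of $\{\veps\}$ is a skeleton.
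\end{example}

\begin{example}\label{ex:ds}
  A monoid $N$ is in \DS{} if its regular \Js-classes are closed under multiplication (see~\cite{Almeida}). If all \Cs-morphisms map onto such monoids, then \Cs{} is \Js-bounded, with bound $2^{|A|}$. Indeed, let $\eta:A^*\to N$ be a \Cs-morphism and let $e\in E(N)$. If $e=xsy=x'ty'$, then $(yxs)^\omega$ and $(ty'x')^\omega$ lie in the \Js-class of $e$. So does their product, whence $e\Jle st$. Thus $\{s\mid e\Jle s\}$ is a submonoid, and it is generated by the images of letters that it contains. This set of letters therefore determines the \Js-class of $e$.
\end{example}

The next lemma is a form of a classical property of morphisms that separate regular \Js-classes.

\begin{lemma}\label{lem:skeleton}
  Let $\theta:A^*\to Q$ be a skeleton of \Cs, let $\eta:A^*\to N$ be a \Cs-morphism refining $\theta$, and write $\theta=\varphi\circ\eta$. If $g,h\in E(N)$ satisfy $g=hgh$ and $\varphi(g)\Jr\varphi(h)$, then $g=h$.
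\end{lemma}

\begin{proof}
  The morphism $\varphi$ induces a map from the regular \Js-classes of $N$ to those of $Q$. It is onto, since $\varphi(s^\omega)=\varphi(s)$ whenever $\varphi(s)$ is idempotent. As $\theta$ is a skeleton, it is a bijection. Hence $g\Jr h$, and $g\Rr h$ by stability. This gives $h=gh=g$.
\end{proof}

\subsection{Characterization of \bpol{\Cs}}

The characterization uses the following two equations:
\begin{align}
  (eset)^{\omega+1}&=(eset)^\omega\, et\,(eset)^\omega,\label{eq:one}\\
  (eqfre)^{\omega}(esfte)^{\omega+1}&=(eqfre)^{\omega}\,qft\,(esfte)^{\omega}.\label{eq:two}
\end{align}
We state it for morphisms that refine a skeleton. This is no loss of generality, as explained below.

\begin{theorem}\label{thm:main}
  Let \Cs{} be a \Js-bounded prevariety with skeleton $\theta:A^*\to Q$. Let $\alpha:A^*\to M$ be a surjective morphism and $\pi:M\to Q$ a morphism such that $\theta=\pi\circ\alpha$. Then $\alpha$ is a \bpol{\Cs}-morphism if and only if the two following conditions hold:
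  \begin{enumerate}
    \item[(i)] Equation~\eqref{eq:one} holds for all $e\in E(M)$ and $s,t\in M$ such that $(e,s)$ is a \Cs-pair.
    \item[(ii)] Equation~\eqref{eq:two} holds for all $e,f\in E(M)$ and $q,r,s,t\in M$ such that $(q,s)$ is a \Cs-pair and $\pi$ maps $e$, $f$, $(eqfre)^\omega$ and $(esfte)^\omega$ into a single \Js-class.
  \end{enumerate}
\end{theorem}

Given a regular language $L$ with syntactic morphism $\alpha_L$, let $\alpha$ be the morphism $w\mapsto(\alpha_L(w),\theta(w))$, onto its image. Since $\theta$ is a \Cs-morphism, $L\in\bpol{\Cs}$ if and only if $\alpha$ is a \bpol{\Cs}-morphism. The skeleton is a fixed finite object, so we obtain the announced reduction.

\begin{corollary}\label{cor:main}
  If \Cs{} is a \Js-bounded prevariety with decidable separation, then \bpol{\Cs} has decidable membership. This applies to every prevariety with decidable separation whose monoids lie in \DS.
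\end{corollary}

For instance, the corollary applies to the commutative regular languages, whose separation problem is decidable by~\cite{CG} applied to Parikh images.

\begin{remark}
  For a prevariety \Gs{} of group languages, the condition on $\pi$ is void. Taking $e=f=1_M$ in~(ii) gives the equation of~\cite{PZlevelone}: $(qr)^\omega(st)^{\omega+1}=(qr)^\omega qt(st)^\omega$ for all \Gs-pairs $(q,s)$. Conversely, this equation gives~(ii) when applied to $eqf,fre,esf,fte$, and~(i) when applied to $e,set,ese,t$. For $\Gs^+$, the condition on $\pi$ says that $e,f\in\alpha(A^+)$, unless all six elements equal $1_M$. This is the restriction found in the second characterization of~\cite{PZlevelone}.
\end{remark}

The converse implication of Theorem~\ref{thm:main} relies on the next criterion, which holds for every prevariety. In substance, it is the difficult half of the characterization of~\cite{PZdd3}, for a single morphism $\eta$. We prove it in Section~\ref{sec:criterion}.

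\begin{proposition}\label{prop:criterion}
  Let \Cs{} be a prevariety and $\eta:A^*\to N$ a \Cs-morphism. Let $\beta:A^*\to M$ be a surjective morphism and $\rho:M\to N$ a morphism such that $\eta=\rho\circ\beta$. Assume that, for all $e,f\in E(M)$ and $q,r,s,t\in M$:
  \begin{enumerate}
    \item[(a)] Equation~\eqref{eq:one} holds if $\rho(e)=\rho(s)$.
    \item[(b)] Equation~\eqref{eq:two} holds if $\rho(q)=\rho(s)$ and $\rho$ maps $e$, $f$, $(eqfre)^\omega$ and $(esfte)^\omega$ into a single \Js-class.
  \end{enumerate}
  Then $\beta$ is a \bpol{\Cs}-morphism.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose first that $\alpha$ is a \bpol{\Cs}-morphism. Choose a \pol{\Cs}-morphism $\gamma:A^*\to(T,\leq)$ such that $\gamma(u)=\gamma(v)$ implies $\alpha(u)=\alpha(v)$. Let $\eta:A^*\to N$ be given by Corollary~\ref{cor:insert}, and chosen to refine $\theta$. Let $n=\omega(M)\,\omega(N)\,\omega(T)$.

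  We prove~(i). By Lemma~\ref{lem:pairs}, there are words $u_1,v_1$ with $\alpha(u_1)=e$, $\alpha(v_1)=s$ and $\eta(u_1)=\eta(v_1)$. Let $u=u_1^n$ and $v=u_1^{n-1}v_1$. Pick $w\in\alpha\inv(t)$ and let $p=uvuw$, so that $\alpha(p)=eset$. The elements $\gamma(u)$ and $\eta(u)=\eta(v)$ are idempotent. Hence $\gamma(u)\leq\gamma(uvu)$, which yields $\gamma(p^nuwp^n)\leq\gamma(p^{n+1})$. Moreover, $\eta(uwp^{n-1})=\eta(p^n)$, so that $\gamma(p^n)\leq\gamma(p^nuwp^{2n-1})$. Multiplying by $\gamma(p)$ on the right gives $\gamma(p^{n+1})\leq\gamma(p^nuwp^n)$. Thus $p^{n+1}$ and $p^nuwp^n$ have the same image under $\gamma$, hence under $\alpha$. This is~\eqref{eq:one}.

  We prove~(ii). Choose preimages $u_q,u_r,u_s,u_t,u_e,u_f$ of $q,r,s,t,e,f$ under $\alpha$ such that $\eta(u_q)=\eta(u_s)$ and $u_e,u_f$ are $n$-th powers. Let
  \[
    x=u_eu_qu_f,\qquad y=u_fu_ru_e,\qquad x'=u_eu_su_f,\qquad y'=u_fu_tu_e.
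  \]
  By hypothesis, the images under $\theta$ of $u_e$, $u_f$, $(xy)^n$ and $(x'y')^n$ are \Js-equivalent. The image of $(yx)^n$ is in the same class. Lemma~\ref{lem:skeleton} therefore gives $\eta((x'y')^n)=\eta(u_e)$ and $\eta((yx)^n)=\eta(u_f)$. Let $z=xy'(x'y')^{n-1}$ and $z'=y(xy)^{n-1}x'$. Since $\eta(x)=\eta(x')$, we get $\eta(z)=\eta(u_e)$ and $\eta(z')=\eta(u_f)$. The word $z$ begins and ends with $u_e$, and $z'$ begins and ends with $u_f$. By the choice of $\eta$, it follows that $\gamma(u_e)\leq\gamma(z)$ and $\gamma(u_f)\leq\gamma(z')$. Hence,
  \begin{align*}
    \gamma\big((xy)^n(x'y')^{n+1}\big)&\leq\gamma\big((xy)^nz(x'y')^{n+1}\big)=\gamma\big((xy)^nxy'(x'y')^{n}\big)\\
    &\leq\gamma\big((xy)^nxz'y'(x'y')^{n}\big)=\gamma\big((xy)^n(x'y')^{n+1}\big).
  \end{align*}
  So $(xy)^n(x'y')^{n+1}$ and $(xy)^nxy'(x'y')^n$ have the same image under $\alpha$. This is~\eqref{eq:two}.

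  \smallskip

  Conversely, suppose that (i) and (ii) hold. Lemma~\ref{lem:pairs} provides a \Cs-morphism $\eta:A^*\to N$, which we may choose to refine $\theta$, such that $(\alpha(u),\alpha(v))$ is a \Cs-pair whenever $\eta(u)=\eta(v)$. Let $\beta$ be the morphism $w\mapsto(\alpha(w),\eta(w))$, onto its image, and let $\rho$ be the second projection. We check (a) and (b) on each coordinate. On the second one, they are immediate from $\rho(e)=\rho(s)$ and $\rho(q)=\rho(s)$ respectively. On the first one, they follow from (i) and (ii). Indeed, two elements with equal second coordinates have first coordinates forming a \Cs-pair, and \Js-equivalent elements of $N$ have \Js-equivalent images in $Q$. By Proposition~\ref{prop:criterion}, $\beta$ is a \bpol{\Cs}-morphism. Since $\beta$ refines $\alpha$, so is $\alpha$.
\end{proof}

\subsection{Proof of the criterion}\label{sec:criterion}

We keep the notation and hypotheses of Proposition~\ref{prop:criterion}. Each of (a) and (b) is used in one lemma. The first says that \pol{\Cs} can detect a drop for Green's relations.

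\begin{lemma}\label{lem:drop}
  There is a \pol{\Cs}-morphism $\gamma_0$ such that, whenever $\gamma_0(u)\leq\gamma_0(v)$ and $x\in M$,
  \[
    x\beta(u)\Rlt x\ \Rightarrow\ x\beta(v)\Rlt x\qquad\text{and}\qquad\beta(u)x\Llt x\ \Rightarrow\ \beta(v)x\Llt x.
  \]
\end{lemma}

\begin{proof}
  For $s,t\in M$, write $s\preceq t$ if, for all $x,y,z\in M$, the relation $xysz\Rlt x$ implies $xytz\Rlt x$, and $yszx\Llt x$ implies $ytzx\Llt x$. This preorder is compatible with multiplication. Let $\gamma_0$ be $\beta$ followed by the projection onto the ordered quotient. We have to show that $\gamma_0$ is a \pol{\Cs}-morphism.

  We first prove that $e\preceq ese$ when $e\in E(M)$ and $\rho(e)=\rho(s)$. Both implications are shown by contraposition.

  Suppose that $xyesez\Rr x$, say $x=xyesezz'$. Let $t=zz'y$ and $p=eset$. Then $xyp=xy$, so (a) gives $xy=xyp^{\omega+1}=xy\,et\,p^\omega$. Hence $x\Rle xy\Rle xyez$, and $xyez\Rr x$.

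  Suppose that $yesezx\Lr x$, say $x=y'yesezx$. Let $t=zy'y$, $p=eset$ and $h=esezx$. Then $th=zx$ and $ph=h$, so (a) gives $h=p^{\omega+1}h=p^\omega eth=p^\omega ezx$. As $p^\omega\in My$, we get $x\Lle h\Lle yezx$, and $yezx\Lr x$.

  Now let $s,t\in M$ satisfy $\rho(s)=\rho(t)$. The above applies to $s^\omega$ and $ts^{2\omega-1}$. After multiplying by $s$ on the right, it gives $s^{\omega+1}\preceq s^\omega ts^\omega$. By Lemma~\ref{lem:pairs}, every \Cs-pair for $\gamma_0$ is the image of such a pair $(s,t)$. Theorem~\ref{thm:pol} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:anchor}
  Let $x_1,x_2,y_1,y_2\in M$ and $e,f\in E(M)$ be such that
  \[
    x_1\Rr x_2,\quad y_1\Lr y_2,\quad x_1e=x_1,\quad ey_1=y_1,\quad x_2f=x_2,\quad fy_2=y_2.
  \]
  If $\rho(x_1y_1)=\rho(x_2y_2)$ and this element is \Js-equivalent to $\rho(e)$ and $\rho(f)$, then $x_1y_1=x_2y_2$.
\end{lemma}

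\begin{proof}
  Choose $q,r,s,t$ with $x_2=x_1q$, $x_1=x_2r$, $y_1=sy_2$ and $y_2=ty_1$. We may assume that $q,s\in eMf$ and $r,t\in fMe$. We have $x_1=x_1(qr)^\omega$ and $y_1=(st)^\omega y_1$. Let $J$ be the \Js-class of $\rho(x_1y_1)$. The images under $\rho$ of $x_1$, $y_2$, $(qr)^\omega$ and $(st)^\omega$ are \Js-above $J$, and \Js-below $\rho(e)$ or $\rho(f)$. Hence they lie in $J$. By stability, there are $h,h'\in N$ with $\rho(e)=h\rho(x_1)$ and $\rho(f)=\rho(y_2)h'$. Therefore,
  \[
    \rho(q)=h\rho(x_1qy_2)h'=h\rho(x_2y_2)h'=h\rho(x_1y_1)h'=h\rho(x_1sy_2)h'=\rho(s).
  \]
  By (b), $(qr)^\omega(st)^{\omega+1}=(qr)^\omega qt(st)^\omega$. Multiplying by $x_1$ on the left and by $y_1$ on the right gives $x_1y_1=x_1qty_1=x_2y_2$.
\end{proof}

A \emph{context} is a triple $(x,g,y)\in M\times N\times M$ such that $\rho(x)g\rho(y)\Jr g$. A morphism $\gamma$ is \emph{safe} for this context if $x\beta(u)y=x\beta(v)y$ for all $u,v\in\eta\inv(g)$ such that $\gamma(u)=\gamma(v)$.

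\begin{lemma}\label{lem:safe}
  Every context has a safe \pol{\Cs}-morphism.
\end{lemma}

This lemma implies Proposition~\ref{prop:criterion}. Indeed, take a \pol{\Cs}-morphism $\gamma$ which refines $\eta$ and refines a safe morphism for each context $(1_M,g,1_M)$. Then $\gamma(u)=\gamma(v)$ implies $\beta(u)=\beta(v)$, so all languages recognized by $\beta$ are in \bpol{\Cs}.

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
  Say that a context $(x',g',y')$ is \emph{smaller} than $(x,g,y)$ in two cases: if $g\Jlt g'$, or if $g\Jr g'$, $x'\Rle x$ and $y'\Lle y$, with one of the last two relations strict. This is a strict partial order on a finite set, and we argue by induction along it.

  Fix a context $(x,g,y)$. Let $\gamma$ be a \pol{\Cs}-morphism which refines $\eta$, the morphism $\gamma_0$ of Lemma~\ref{lem:drop}, and a safe \pol{\Cs}-morphism for each smaller context. Let $\delta$ be given by Lemma~\ref{lem:split} for $\gamma$ and $\ell=|M|^2+1$. We show that $\delta$ is safe for $(x,g,y)$. Let $u,v\in\eta\inv(g)$ with $\delta(u)=\delta(v)$.

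  Call a word $w\in\eta\inv(g)$ \emph{anchored} if there are a factorization $w=w'w''$ and $e\in E(M)$ such that
  \[
    x\beta(w')\Rr x,\quad\beta(w'')y\Lr y,\quad\beta(w')e=\beta(w'),\quad e\beta(w'')=\beta(w''),\quad\rho(e)\Jr g.
  \]
  Suppose that $u=u'u''$ and $v=v'v''$ are both anchored. Then Lemma~\ref{lem:anchor} applies to $x_1=x\beta(u')$, $y_1=\beta(u'')y$, $x_2=x\beta(v')$ and $y_2=\beta(v'')y$, because $\rho(x_1y_1)=\rho(x)g\rho(y)=\rho(x_2y_2)$. It yields $x\beta(u)y=x\beta(v)y$. By symmetry, we may now assume that $u$ is not anchored.

  We claim that $u=u_0a_1u_1\cdots a_ku_k$, where $k\leq\ell$, the $a_i$ are letters, and each index $i\leq k$ satisfies at least one of the following conditions:
  \begin{equation}\label{eq:three}
    g\Jlt\eta(u_i),\qquad x\beta(u_0a_1\cdots u_{i-1}a_i)\Rlt x,\qquad\beta(a_{i+1}u_{i+1}\cdots a_ku_k)y\Llt y.
  \end{equation}
  Write $u=b_1\cdots b_m$ with $b_j\in A$. Let $p\geq0$ be largest such that $x\beta(b_1\cdots b_p)\Rr x$, and let $p'\leq m$ be least such that $\beta(b_{p'+1}\cdots b_m)y\Lr y$. If $p<p'$, we take $k=1$ and mark the letter $b_{p+1}$. Then $u_0$ satisfies the third condition and $u_1$ satisfies the second.

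  Assume now that $p'\leq p$, and let $z=b_{p'+1}\cdots b_p$. Every cut $u=w'w''$ with $p'\leq|w'|\leq p$ satisfies the first two requirements for being anchored. Thus $g\Jlt1_N$, since otherwise $u$ would be anchored with $e=1_M$. All factors of $u$ have their image under $\eta$ \Js-above $g$. By repeatedly removing from $z$ the shortest prefix whose image is \Js-equivalent to $g$, we obtain
  \[
    z=z_1c_1\cdots z_dc_dz_{d+1},\qquad c_j\in A,\quad g\Jlt\eta(z_j),\quad\eta(z_jc_j)\Jr g.
  \]
  Consider the $d+1$ cuts $u=w'w''$ located at the beginning of $z_1,\dots,z_{d+1}$. Suppose that two of them give the same pair $(\beta(w'),\beta(w''))$. Let $w_0$ be the factor between them and let $e=\beta(w_0)^\omega$. At either cut, $\beta(w')e=\beta(w')$ and $e\beta(w'')=\beta(w'')$. This implies $g\Jle\rho(e)$. Also $\rho(e)\Jle g$, because $w_0$ contains some $z_jc_j$. So $u$ is anchored, a contradiction. Hence $d+1\leq|M|^2$.

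  We mark the letters $c_1,\dots,c_d$, the letter $b_{p'}$ if $p'\geq1$, and the letter $b_{p+1}$ if $p<m$. The factors $z_j$ satisfy the first condition in~\eqref{eq:three}. The factor before $b_{p'}$ satisfies the third, and the factor after $b_{p+1}$ satisfies the second. This proves the claim.

  Lemma~\ref{lem:split} now gives $u=u'_0a_1\cdots a_ku'_k$ and $v=v'_0a_1\cdots a_kv'_k$ with $\gamma(u_i)\leq\gamma(u'_i)=\gamma(v'_i)$. In particular, $u_i$, $u'_i$ and $v'_i$ have the same image $g_i$ under $\eta$. Let
  \[
    x_i=x\beta(u'_0a_1\cdots u'_{i-1}a_i)\qquad\text{and}\qquad y_i=\beta(a_{i+1}v'_{i+1}\cdots a_kv'_k)y.
  \]
  We show that $x_i\beta(u'_i)y_i=x_i\beta(v'_i)y_i$ for all $i$. If $g\Jlt g_i$, the context $(1_M,g_i,1_M)$ is smaller than $(x,g,y)$, so that $\beta(u'_i)=\beta(v'_i)$ by the choice of $\gamma$. Otherwise $g_i\Jr g$. Since $\rho(x_i)g_i\rho(y_i)=\rho(x)g\rho(y)$, the triple $(x_i,g_i,y_i)$ is then a context. We have $x_i\Rle x$ and $y_i\Lle y$, and one of these relations is strict by~\eqref{eq:three} and Lemma~\ref{lem:drop}. This context is thus smaller than $(x,g,y)$, and the equality follows from the choice of $\gamma$.

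  Finally, $x_i\beta(v'_i)y_i=x_{i-1}\beta(u'_{i-1})y_{i-1}$ for $1\leq i\leq k$. Chaining all these equalities gives $x\beta(u)y=x_k\beta(u'_k)y_k=x_0\beta(v'_0)y_0=x\beta(v)y$.
\end{proof}

\section{Limits of the reduction}\label{sec:limits}

We show that Corollary~\ref{cor:main} holds neither for arbitrary bases nor for \bpol{\Cs}-separation. Both counterexamples follow the same plan. When the $k$-th Turing machine halts, the basis receives a test involving a length threshold that exceeds the halting time. A covering instance is unaffected by thresholds that are large compared with its size, because its witnesses can be adjusted by pumping. The instances that we build for the higher levels do depend on these tests.

\subsection{Preliminaries}

Let $X$ be the decidable set of pairs $(k,j)\in\nat^2$ such that $k<j$ and the $k$-th Turing machine halts within $j$ steps. We say that \emph{$k$ halts} if $(k,j)\in X$ for some $j$. This property is undecidable.

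Let $A=D\cup\{c\}$, where $D$ is a finite set of \emph{markers} and $c\notin D$. A \emph{block} is a word $dc^n$ with $d\in D$ and $n\in\nat$. We call it a \emph{$d$-block} of \emph{size} $n$, and we write $B$ for the set of all blocks. Each word $w\notin c^*$ has a unique decomposition
\[
  w=c^i\cdot x\cdot dc^{j}\qquad\text{with $x\in B^*$, $d\in D$ and $i,j\in\nat$.}
\]
The blocks of $x$ are the \emph{inner blocks} of $w$. A word of $c^*$ has no inner block. Note that an inner block of a factor of $w$ is an inner block of $w$.

A \emph{block system} is a computable sequence $(\mu_m)_{m\geq1}$ of morphisms from $B^*$ into finite monoids such that $\mu_{m+1}$ refines $\mu_m$, and $\mu_m(dc^n)=\mu_m(dc^{m^2})$ for all $d\in D$ and $n\geq m^2$. It defines equivalences $\sim_m$ on $A^*$ as follows. The \emph{$m$-type} of $c^i$ is $\min(i,m^2)$. The $m$-type of a word $c^i\cdot x\cdot dc^j$ as above is
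\[
  \big(\min(i,m^2),\ \mu_m(x),\ d,\ \min(j,m^2)\big).
\]
We let $u\sim_mv$ when $u$ and $v$ have the same $m$-type. Concatenating two words creates at most one new inner block, and the image of this block under $\mu_m$ is determined by their $m$-types. Hence $\sim_m$ is a computable congruence of finite index, and it is refined by $\sim_{m+1}$. The languages that are unions of $\sim_m$-classes for some $m$ thus form a prevariety \Cs, \emph{associated} with the block system. It contains $\{\veps\}$, and every \Cs-morphism factors through some $A^*/{\sim_m}$.

\begin{lemma}\label{lem:binsert}
  Let $\gamma$ be a \pol{\Cs}-morphism. For all large enough $m$:
  \begin{enumerate}
    \item if $\gamma(u)$ is idempotent and $u\sim_mv$, then $\gamma(u)\leq\gamma(uvu)$;
    \item if $n,q\geq1$, $\gamma(u^n)$ is idempotent and $u^n\sim_mu^{n+q}$, then $\gamma(u^n)=\gamma(u^{n+iq})$ for all $i\in\nat$.
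  \end{enumerate}
\end{lemma}

\begin{proof}
  The first item is Corollary~\ref{cor:insert}. In the second, it gives $\gamma(u^n)\leq\gamma(u^{n+q})$. The sequence $(\gamma(u^{n+iq}))_i$ is therefore nondecreasing. It is also periodic, so it is constant.
\end{proof}

We now explain how covering is decided. Fix a morphism $\alpha:A^*\to M$ and integers $|M|\leq m<m'$. A \emph{long run} of a word is a maximal factor $c^n$ with $n\geq m^2$. The sequence $(\alpha(c^n))_{n\geq m^2}$ is periodic with period at most $m$. Hence, without changing the image under $\alpha$, we may \emph{stretch} a long run to a length at least $m'^2$, or \emph{shrink} it to a length in the interval $[m^2,(m+1)^2)$. Neither operation changes the $m$-type.

\begin{lemma}\label{lem:cover}
  Assume that for all such $\alpha,m,m'$, any finitely many $\sim_m$-equivalent words can be made $\sim_{m'}$-equivalent by stretching and shrinking long runs. Then \Cs-covering is decidable.
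\end{lemma}

\begin{proof}
  Given $L_0,\dots,L_r$, compute a morphism $\alpha:A^*\to M$ recognizing them all, and let $m=|M|$. The instance is negative if and only if, for every $m'$, some $\sim_{m'}$-class meets all of $L_0,\dots,L_r$. By hypothesis, this holds if and only if some $\sim_m$-class meets all of them, which is decidable.
\end{proof}

\subsection{Membership over arbitrary bases}

\begin{theorem}\label{thm:undec}
  Over a six-letter alphabet, there is a prevariety \Cs{} of star-free languages such that \Cs-covering is decidable, while \bpol{\Cs}-membership and \pol{\Cs}-separation are undecidable.
\end{theorem}

Let $D=\{a,b,\#,0,1\}$. For $j\geq1$ and $k\in\nat$, consider the following properties of a sequence of blocks:
\begin{itemize}
  \item $P_j$: every $a$-block has size at least $j^2$.
  \item $Q_{k,j}$: every block is either $\#c^k$ or an $a$-block of size at least $j^2$.
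\end{itemize}
We say that a word has one of these properties if its sequence of inner blocks does. For $x\in B^*$, let $\mu_m(x)$ record:
\begin{enumerate}
  \item the first marker of $x$ other than $\#$, or the fact that there is none;
  \item the set of numbers $\min(n,m^2)$, where $n$ ranges over the sizes of the $\#$-blocks of $x$;
  \item for each $j\leq m$, whether $x$ satisfies $P_j$;
  \item for each $(k,j)\in X$ with $j\leq m$, whether $x$ satisfies $Q_{k,j}$.
\end{enumerate}
Each item is compatible with concatenation. Since $k<m^2$ in the last one, we obtain a block system. Let \Cs{} be the associated prevariety. For every word $w$, we have $w^n\sim_mw^{n+1}$ when $n\geq m^2+1$. By Sch\"utzenberger's theorem~\cite{Schutz}, all languages in \Cs{} are star-free. Theorem~\ref{thm:undec} follows from the next three lemmas.

\begin{lemma}\label{lem:deccov}
  \Cs-covering is decidable.
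\end{lemma}

\begin{proof}
  We verify the hypothesis of Lemma~\ref{lem:cover}. Let $w_1,\dots,w_r$ be $\sim_m$-equivalent. Stretch all their long runs that do not lie in an inner $a$-block. Whatever we do with the remaining long runs, the words now agree on all components of their $m'$-types, except possibly on the properties $P_j$ and $Q_{k,j}$ with $m<j\leq m'$. There are two cases.

  Suppose that every $w_i$ has an inner $a$-block. We shrink the remaining long runs. Each word then has an inner $a$-block of size less than $(m+1)^2$. So none of them satisfies $P_j$ or $Q_{k,j}$ when $j>m$.

  Suppose that some $w_i$ has no inner $a$-block. It satisfies $P_m$, hence so do all the words. We stretch the remaining long runs, after which all the words satisfy $P_j$ for $j\leq m'$. Consider item~(1), on which the words agree. Because of $w_i$, its value is not $a$. If it is $b$, $0$ or $1$, no word satisfies $Q_{k,j}$. Otherwise, all inner blocks of all the words are $\#$-blocks. Whether $Q_{k,j}$ holds is then determined by item~(2) of $\mu_{m'}$, on which the words agree.
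\end{proof}

Let $F=\{c,\#\}^*$, and let $Z_k$ be the language of words whose inner $\#$-blocks all have size $k$. Both belong to \Cs, by items (1) and (2). Hence the language
\[
  U_k=Z_k\setminus\big(A^*1A^*0A^*\ \cup\ A^*aFbA^*\ \cup\ A^*bFaA^*\big)
\]
belongs to \bpol{\Cs}. Let $L_k$ be the set of words of $U_k$ having a factor $0z1$ such that $z\in\{b,c,\#\}^*$ and $z$ contains $b$. This language is regular, and an automaton for it can be computed from $k$.

\begin{lemma}\label{lem:memb}
  We have $L_k\in\bpol{\Cs}$ if and only if $k$ halts.
\end{lemma}

\begin{proof}
  Suppose that $(k,j)\in X$. Let $P$ and $Q$ be the sets of words $z$ such that $z1$ satisfies $P_j$ and $Q_{k,j}$, respectively. They are quotients of languages of \Cs, so they belong to \Cs. It suffices to prove that
  \begin{equation}\label{eq:lk}
    L_k=\big(U_k\cap A^*0P1A^*\big)\setminus A^*0Q1A^*.
  \end{equation}
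  Let $w\in U_k$. If one of the letters $0,1$ is missing from $w$, then $w$ belongs to neither side. Otherwise, as no $1$ precedes a $0$, there is a unique occurrence of a factor $0z1$ such that $z$ contains neither $0$ nor $1$. Every factor of $w$ that starts with $0$ and ends with $1$ contains this occurrence. Hence $w\in A^*0P1A^*$ if and only if $z\in P$. The words of $Q$ contain neither $0$ nor $1$, so $w\in A^*0Q1A^*$ if and only if $z\in Q$.

  Since $w\in U_k$, the word $z$ does not contain both $a$ and $b$, and all inner $\#$-blocks of $z1$ have size $k$. If $z$ contains $b$, then $z\in P\setminus Q$. If it does not, then $z\in P$ if and only if $z\in Q$. Thus $z\in P\setminus Q$ exactly when $w\in L_k$, which proves~\eqref{eq:lk}.

  \smallskip

  Suppose now that $k$ does not halt. Let $\gamma:A^*\to(T,\leq)$ be any \pol{\Cs}-morphism. We exhibit two words with the same image under $\gamma$, exactly one of which is in $L_k$. Take $m>k$ as in Lemma~\ref{lem:binsert}, and an even multiple $n\geq m^2$ of $\omega(T)$. Let
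  \begin{equation}\label{eq:ef}
    e=(ac^n\#c^k)^n\qquad\text{and}\qquad f=(b\#c^k)^n.
  \end{equation}
  Consider the words $e$, $f$, $e0f1e$ and $f0e1f$. They all start with a marker other than $\#$ and end with $\#c^k$. They all have inner $\#$-blocks, each of size $k$, and they satisfy $P_j$ for $j\leq m$. None of them satisfies $Q_{k',j}$ for $(k',j)\in X$, because $k'\neq k$ for such a pair. It follows that $e\sim_me0f1e$ and $f\sim_mf0e1f$. As $\gamma(e)$ and $\gamma(f)$ are idempotent, Lemma~\ref{lem:binsert} gives
  \[
    \gamma(e)\leq\gamma(e0f1e)\qquad\text{and}\qquad\gamma(f)\leq\gamma(f0e1f).
  \]
  For $i\geq1$, let
  \[
    u_i=(e0f0)^i\,e\,(1f1e)^i\qquad\text{and}\qquad v_i=(e0f0)^i\,e0f1e\,(1f1e)^i.
  \]
  Then $u_i\notin L_k$ and $v_i\in L_k$. Applying the two inequalities to the central factor gives $\gamma(u_i)\leq\gamma(v_i)\leq\gamma(u_{i+1})$. Since $T$ is finite, $\gamma(u_i)=\gamma(v_i)$ for some $i$.
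\end{proof}

For the last assertion of Theorem~\ref{thm:undec}, let $H_k=(a(cc)^*\#c^k)^+$, and let $H'_k$ be the set of words of $(ac(cc)^*\#c^k\cup b\#c^k)^+$ that contain $b$.

\begin{lemma}\label{lem:polsep}
  The language $H_k$ is \pol{\Cs}-separable from $H'_k$ if and only if $k$ halts.
\end{lemma}

\begin{proof}
  Suppose that $(k,j)\in X$. Consider the set of words that satisfy $Q_{k,j}$ or have a factor $ac^i\#$ with $i$ even and $i<j^2$. It belongs to \pol{\Cs}, contains $H_k$ and is disjoint from $H'_k$.

  Suppose that $k$ does not halt. Let $\gamma$ be any \pol{\Cs}-morphism, and choose $m$, $n$, $e$ and $f$ as in~\eqref{eq:ef}. As above, $e\sim_mefe$, so $\gamma(e)\leq\gamma(efe)$. Moreover $c^n\sim_mc^{n+1}$, so $\gamma(c^n)=\gamma(c^{n+1})$ by Lemma~\ref{lem:binsert}. With $e'=(ac^{n+1}\#c^k)^n$, we get $\gamma(e)\leq\gamma(e'fe')$. Since $e\in H_k$ and $e'fe'\in H'_k$, no language recognized by $\gamma$ separates $H_k$ from $H'_k$.
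\end{proof}

\subsection{Separation over \Js-bounded bases}

\begin{theorem}\label{thm:undecsep}
  Over a two-letter alphabet, there is a prevariety \Cs{} whose monoids lie in \DS{} and have at most three regular \Js-classes, such that \Cs-covering is decidable while \bpol{\Cs}-separation is undecidable.
\end{theorem}

By Corollary~\ref{cor:main}, \bpol{\Cs}-membership is decidable for this basis.

\begin{proof}
  Let $D=\{a\}$ and let $p_0<p_1<\cdots$ be the prime numbers. For each $(k,j)\in X$ with $j\leq m$, let $\mu_m(x)$ record the number of blocks of $x$ of size at least $j^2$, modulo $p_k$. This is a block system with values in abelian groups. Let \Cs{} be the associated prevariety.

  We first look at $A^*/{\sim_m}$. The words of $c^*$ contribute two regular \Js-classes, namely the singletons formed by the classes of $\veps$ and $c^{m^2}$. Let $u\notin c^*$ satisfy $uu\sim_mu$, let $v\in A^*$, and let $n$ be the order of the group in which $\mu_m$ takes its values. The words $u$, $uvu$ and $(uvu)^n$ have the same first, third and fourth components in their $m$-types. Let $g$ be the value of the inner block created at the junction of $u$ with $u$. Since $uu\sim_mu$, the second component for $u$ is $-g$. For $(uvu)^n$, it is $(n-1)g=-g$ as well. Hence $(uvu)^n\sim_mu$ for all $v$, and the class of $u$ lies in the minimal ideal. So $A^*/{\sim_m}$ has three regular \Js-classes, each closed under multiplication. The claim on the monoids of \Cs{} follows by taking quotients.

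  Next, we apply Lemma~\ref{lem:cover}. Given $\sim_m$-equivalent words, shrink the long runs that lie in inner blocks and stretch the others. The counts for $j\leq m$ do not change, and those for $j>m$ become zero. The resulting words are $\sim_{m'}$-equivalent, so \Cs-covering is decidable.

  Finally, for $k\in\nat$, let
  \[
    V_k=\bigcup_{h\equiv0\bmod p_k}(a(cc)^*)^h\,a\qquad\text{and}\qquad V'_k=\bigcup_{h\equiv1\bmod p_k}(ac(cc)^*)^h\,a.
  \]
  We show that these regular languages are \bpol{\Cs}-separable if and only if $k$ halts.

  Suppose that $(k,j)\in X$, and call an inner block \emph{small} if its size is less than $j^2$. Let $K$ consist of the words that have a small inner block of even size, together with the words that have no small inner block and whose number of inner blocks is divisible by $p_k$. Each language $A^*ac^iaA^*$ is in \pol{\Cs}, and \Cs{} counts the inner blocks that are not small modulo $p_k$. Hence $K\in\bpol{\Cs}$. Moreover, $V_k\subseteq K$ and $K\cap V'_k=\emptyset$.

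  Suppose that $k$ does not halt, and let $\gamma:A^*\to(T,\leq)$ be any \pol{\Cs}-morphism. Take $m$ as in Lemma~\ref{lem:binsert}, and a multiple $n\geq m^2$ of $2p_k\,\omega(T)$. Let $q$ be the product of the primes used by $\mu_m$. It is coprime to $p_k$, so $iq\equiv1\bmod p_k$ for some $i\in\nat$. We have $c^n\sim_mc^{n+1}$ and $(ac^n)^n\sim_m(ac^n)^{n+q}$. Two applications of Lemma~\ref{lem:binsert} yield
  \[
    \gamma\big((ac^n)^na\big)=\gamma\big((ac^n)^{n+iq}a\big)=\gamma\big((ac^{n+1})^{n+iq}a\big).
  \]
  The first word is in $V_k$ and the last one is in $V'_k$. Therefore, no language of \bpol{\Cs} separates $V_k$ from $V'_k$.
\end{proof}

\section{Conclusion}\label{sec:conc}

The reduction from \bpol{\Cs}-membership to \Cs-separation, proved in~\cite{PZlevelone} for group languages and their well-suited extensions, holds for every basis with boundedly many regular \Js-classes. It fails for general prevarieties, even for star-free ones and even if covering is available in place of separation. For \Js-bounded bases, it does not extend to \bpol{\Cs}-separation.

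Two questions remain. First, our counterexamples are prevarieties over a fixed alphabet, which is the setting in which the question was asked. We do not know whether there are such examples among \emph{varieties} of languages, which are also closed under inverse morphisms. Second, Theorem~\ref{thm:undecsep} blocks the usual route to membership above level one, which goes through separation at level one. It leaves open whether \pol{\bpol{\Cs}}-membership is decidable for every \Js-bounded basis with decidable separation.

\end{document}
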